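\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Open Question}

\newcommand{\Detect}{\textnormal{\textsc{Detect}}}
\newcommand{\MemDetect}{\textnormal{\textsc{MemDetect}}}
\newcommand{\No}{\textnormal{\textsc{No}}}
\newcommand{\Yes}{\textnormal{\textsc{Yes}}}
\newcommand{\create}{\mathsf{create}}

\title{A Short Proof of the Bandwidth Lower Bounds for\\ Dynamic Distributed Clique Finding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Chen, Chen, Mishra, and Yang (DISC 2025) proved that deterministic one-round membership-detection of cliques under edge insertions needs bandwidth $\Omega(\log\log n)$, even in bounded-degree networks. By a separate argument, they proved an $\Omega(\log\log\log n)$ bound for detection when nodes may be inserted as well.

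We derive both theorems from one short lemma, which colors each pair of identifiers by a single transcript. The first theorem follows because each color is used at most $n$ times, and the second because no triangle is monochromatic. The shorter proof is also sharper. For membership-detection it gives $\log\log n-\log\log\log n-O(1)$, which is optimal up to an \emph{additive} constant for triangles in networks of maximum degree two.
\end{abstract}

\section{Introduction}

A node finds every clique containing it as soon as its neighbors tell it their own neighbors. Clique finding is therefore hard only when messages are short, which has made it a standard test case for the role of \emph{bandwidth} in distributed computing~\cite{Cen22}.

Bonne and Censor-Hillel~\cite{BC19} asked how much bandwidth is needed to keep the answer correct in every round while the network changes. They settled most variants of the question, and Liu~\cite{Liu22} settled one more. For the variants left over, the first nonconstant lower bounds were proved by Chang, Chen, Chen, Mishra, and Yang~\cite{CCCMY25}. In this paper, we give a simpler proof of those lower bounds.

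\subsection{Models}

We work in the model of~\cite{BC19,CCCMY25}. A dynamic network is a sequence of graphs $G^0,G^1,\ldots$ whose nodes are identified with distinct elements of $[n]$. All nodes know $n$, $G^0$, and the round number. Round $r\geq 1$ has three stages.
\begin{enumerate}
\item At most one topological change turns $G^{r-1}$ into $G^r$. An \emph{edge insertion} joins two existing nodes. A \emph{node insertion} adds a node with edges to any set of existing nodes.
\item Every node sees the identifiers of its current neighbors and sends each of them a $B$-bit message. The number $B$ is the \emph{bandwidth}.
\item Every node receives its messages and produces an output.
\end{enumerate}
In a \emph{one-round} algorithm, the outputs of round $r$ must be correct for $G^r$, for every $r$. All algorithms are deterministic. Shorter messages and silence can be encoded with one extra bit, so allowing them affects none of our bounds. Logarithms are to base two.

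\subsection{Problems}

Fix a constant $s\geq 3$, and let $K_s$ be the clique on $s$ nodes.
\begin{description}
\item[Membership Detection] In $\MemDetect(K_s)$, the nodes lying in a copy of $K_s$ output $\Yes$, and the others output $\No$.
\item[Detection] In $\Detect(K_s)$, some node outputs $\Yes$ if and only if the graph contains $K_s$.
\end{description}

\subsection{Our Contributions}

We reprove the two clique lower bounds of~\cite{CCCMY25}, each in a slightly stronger form.

\paragraph{Edge insertions} The main theorem is the $\Omega(\log\log n)$ bound.

\begin{theorem}\label{thm:edge}
Let $s\geq 3$ be a constant. Every one-round algorithm for $\MemDetect(K_s)$ under edge insertions has bandwidth
\[B\geq \log\log n-\log\log\log n-O(1)=\Omega(\log\log n),\]
even if the maximum degree never exceeds $s-1$.
\end{theorem}

\paragraph{Edge insertions and node insertions} The same lemma also gives the second bound.

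\begin{theorem}\label{thm:mixed}
Let $s\geq 3$ be a constant. Every one-round algorithm for $\Detect(K_s)$ under both edge insertions and node insertions has bandwidth
\[B\geq \log\log\log n-\log\log\log\log n-O(1)=\Omega(\log\log\log n),\]
even if the maximum degree never exceeds $s-1$.
\end{theorem}

\paragraph{What is simpler} The only earlier proofs we know are those of~\cite[Section 4]{CCCMY25}. They search for four nodes and two time windows on which the algorithm errs. For the first theorem, this takes three successive selection lemmas. The first finds a node that is not ``lonely'' with respect to a reserved set of $n^{0.99}$ nodes. The second finds two reserved nodes that it confuses in all windows at once. The third finds the windows. For the second theorem, the search starts over, with a Ramsey argument for a five-edge pattern and another selection of windows.

We replace these five lemmas by Lemma~\ref{lem:key}, which holds for \emph{every} pair of nodes and involves a single transcript for that pair. Theorem~\ref{thm:edge} is then the inequality $\binom m2\leq qm$, for $m$ identifiers and $q$ colors. Theorem~\ref{thm:mixed} uses the same coloring and needs only a monochromatic triangle. The hard instances, the pigeonhole argument over time windows, and the idea of using Ramsey theory for the second theorem all come from~\cite{CCCMY25}. Our contribution is the lemma and the two deductions from it.

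\paragraph{Tightness} For triangles in bounded-degree networks, the algorithms of~\cite{CCCMY25} match both theorems up to a constant factor. We do not revisit those algorithms in general, nor the results of~\cite{CCCMY25} on other subgraphs. We only record that, for $s=3$, Theorem~\ref{thm:edge} is exact up to an additive constant.

\begin{proposition}\label{prop:upper}
In networks of maximum degree two, $\MemDetect(K_3)$ under edge insertions has a one-round algorithm with bandwidth $\log\log n-\log\log\log n+O(1)$.
\end{proposition}

\subsection{Additional Related Work}

Pasting together executions with equal transcripts is the \emph{fooling views} method of Abboud, Censor-Hillel, Khoury, and Lenzen~\cite{ACKL20}, who also use the fact that only few inputs can have a transcript to themselves. Fischer, Gonen, Kuhn, and Oshman~\cite{FGKO18} developed the method further, and Bonne and Censor-Hillel~\cite{BC19} brought it to dynamic networks. Charging an edge to an endpoint at which it is the leftmost or rightmost edge is a standard device for ordered graphs and $0$--$1$ matrices; see, e.g., F\"uredi and Hajnal~\cite{FH92}. For static networks, round lower bounds for triangle detection were recently obtained by information-theoretic methods~\cite{AS25,DW26}.

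\subsection{Roadmap}

Section~\ref{sec:prelim} collects elementary facts, and Section~\ref{sec:overview} explains the idea. Section~\ref{sec:lower} proves both theorems. Section~\ref{sec:upper}, which is independent of the rest, proves Proposition~\ref{prop:upper}. Section~\ref{sec:conclusions} closes with an open question.

\section{Preliminaries}\label{sec:prelim}

The \emph{view} of a node consists of its identifier and, for each round so far, its list of neighbors and the messages it received. Once the algorithm and $G^0$ are fixed, the output of a node is a function of its view. The messages it sends in round $r$ are a function of its view after round $r-1$ and its neighbors in $G^r$.

For $B\geq 1$ and $X\geq 2$, we have
\begin{equation}\label{eq:solve}
B2^B\geq X \quad\Longrightarrow\quad B\geq \log X-\log\log X,
\end{equation}
because either $B\geq\log X$ or $2^B\geq X/\log X$.

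The following classical fact goes back to Schur~\cite{Sch16}. It is needed only for Theorem~\ref{thm:mixed}.

\begin{lemma}\label{lem:schur}
If the edges of $K_m$ are colored with $q$ colors and no triangle is monochromatic, then $m\leq (q+1)!$.
\end{lemma}
\begin{proof}
This is clear for $q=0$. Otherwise, fix a vertex and group the others by the color of their edge to it. No group contains an edge of its own color, so by induction $m\leq 1+q\cdot q!\leq(q+1)!$.
\end{proof}

\section{Technical Overview}\label{sec:overview}

Take $s=3$. As in~\cite{CCCMY25}, two nodes $a$ and $b$ are attached to a common neighbor during one of $t$ time windows, and at the end the edge $\{a,b\}$ closes a triangle. See Figure~\ref{fig:instances}.

\paragraph{\boldmath The $\Omega(\log\log n)$ bound} If $t>2^B$, there are two windows $i\neq j$ for which $b$ sends $a$ the same message over the last edge. Suppose that what $a$ hears when attached in window $i$ is consistent with another partner $c$, and what $b$ hears when attached in window $j$ is consistent with another partner $d$. Then $a$ cannot tell the triangle from a path between $c$ and $d$. So, for every pair, in some window, one of the two nodes hears enough to name the other. A node hears only $O(Bt)$ bits, so it can name only $2^{O(Bt)}$ partners. There are $\Omega(n)$ pairs per node, and hence $Bt=\Omega(\log n)$.

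The argument needs $c\neq d$. We get this for free by always choosing $d<a<b<c$.

\paragraph{\boldmath The $\Omega(\log\log\log n)$ bound} For detection, $a$ and $b$ have one more option: both may output $\No$ and leave the triangle to their common neighbor. We color each pair by the option it uses, the window, and the transcript. A monochromatic triangle $a<c<b$ rules out every option. Neither $a$ nor $b$ can name its partner, and the common neighbor cannot tell the new edge $\{a,b\}$ from a new node $c$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[v/.style={draw,circle,minimum size=7.5mm,inner sep=0pt,font=\small}]
\node[v] (a1) at (0,0) {$a$};
\node[v] (b1) at (1.6,0) {$b$};
\node[v] (k1) at (0.8,1.2) {$K^i$};
\draw (a1)--(k1)--(b1);
\draw[ultra thick] (a1)--(b1);
\node at (0.8,-1.5) {$E_i(a,b)$};

\node[v] (c2) at (3.6,0) {$c$};
\node[v] (a2) at (5.2,0) {$a$};
\node[v] (b2) at (6.8,0) {$b$};
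\node[v] (d2) at (8.4,0) {$d$};
\node[v] (k2) at (4.4,1.2) {$K^i$};
\node[v] (l2) at (7.6,1.2) {$K^j$};
\draw (c2)--(k2)--(a2) (b2)--(l2)--(d2);
\draw[ultra thick] (a2)--(b2);
\node at (6,-1.5) {$S$};

\node[v] (a3) at (10.4,0) {$a$};
\node[v] (b3) at (12.4,0) {$b$};
\node[v] (k3) at (11.4,1.2) {$K^i$};
\node[v] (c3) at (11.4,-0.7) {$c$};
\draw (a3)--(k3)--(b3);
\draw[ultra thick] (a3)--(c3)--(b3);
\node at (11.4,-1.5) {$F$};
\end{tikzpicture}
\caption{The three executions in the proof. Thick edges appear in the last round.}
\label{fig:instances}
\end{figure}

\section{Lower Bounds for Finding Cliques}\label{sec:lower}

Fix an algorithm of bandwidth $B\geq 1$ for the problem in either theorem. Until Section~\ref{sec:edge}, we use only one property of it: in a $K_s$-free network of maximum degree at most $s-1$, every node outputs $\No$.

\subsection{Hard Instances}

Set
\[k=s-2,\qquad t=2^{B+1}+1,\qquad T=2kt+1,\qquad m=\lfloor n/2\rfloor.\]
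We may assume $kt\leq n/2$, since otherwise $B\geq\log n-O(1)$.

\paragraph{The initial graph} On the nodes outside $[m]$, the graph $G^0$ consists of $t$ disjoint $k$-cliques $K^1,\ldots,K^t$ and isolated nodes. For Theorem~\ref{thm:edge}, the nodes of $[m]$ are isolated in $G^0$. For Theorem~\ref{thm:mixed}, they are absent from $G^0$, and giving one of them its first edge means inserting it with that edge.

\paragraph{Executions} Divide rounds $1,\ldots,T-1$ into $t$ windows of $2k$ rounds. For $a<b$ in $[m]$, the operation $\create(a,K^i,b)$ uses window $i$ to join first $a$ and then $b$ to the nodes of $K^i$ in increasing order, one edge per round. The execution $E_i(a,b)$ performs $\create(a,K^i,b)$, inserts $\{a,b\}$ in round $T$, and makes no other change. It ends with a copy of $K_s$ on $K^i\cup\{a,b\}$.

\paragraph{Transcripts} The \emph{transcript} $\tau_i(a,b)$ lists all messages between $\{a,b\}$ and $K^i$ in rounds $1,\ldots,T$ of $E_i(a,b)$. Its entries are indexed by the round, the node of $K^i$, the role of the other endpoint (first or second), and the direction. An entry is all zeros if its edge does not exist yet. Thus $\tau_i(a,b)$ is a string of $4kTB$ bits.

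Before round $T$, the only neighbors of $a$ and $b$ lie in $K^i$, and they arrive on a schedule fixed by $i$. This gives the following observation.

\begin{observation}\label{obs:view}
After round $T-1$ of $E_i(a,b)$, the view of $a$ is determined by $(a,i,\tau_i(a,b))$, and the view of $b$ is determined by $(b,i,\tau_i(a,b))$.
\end{observation}

\subsection{Coloring the Pairs}

\begin{lemma}\label{lem:key}
For every pair $a<b$ in $[m]$, there is an index $i\in[t]$ for which one of the following holds.
\begin{description}
\item[(C1)] No $c\in[m]$ with $c>b$ has $\tau_i(a,c)=\tau_i(a,b)$.
\item[(C2)] No $d\in[m]$ with $d<a$ has $\tau_i(d,b)=\tau_i(a,b)$.
\item[(C3)] Both $a$ and $b$ output $\No$ in round $T$ of $E_i(a,b)$.
\end{description}
\end{lemma}

\begin{proof}
Consider the message from $b$ to $a$ in round $T$ of each of $E_1(a,b),\ldots,E_t(a,b)$. At most $2^B$ indices have a message that occurs at no other index. The same holds for the message from $a$ to $b$. Since $t>2\cdot 2^B$, there is an index $i$ each of whose two messages also occurs at some other index. We assume that (C1) and (C2) fail for all indices, and prove (C3) for $i$.

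Choose $j\neq i$ with the same message from $b$ to $a$. As (C1) fails for $i$ and (C2) fails for $j$, there are $d<a<b<c$ with
\[\tau_i(a,c)=\tau_i(a,b)\qquad\text{and}\qquad\tau_j(d,b)=\tau_j(a,b).\]
Let $S$ be the execution that performs $\create(a,K^i,c)$ and $\create(d,K^j,b)$, and inserts $\{a,b\}$ in round $T$. It builds two disjoint copies of $K_s$ minus an edge and joins them by a bridge. The network is $K_s$-free and has maximum degree $s-1$, so $a$ outputs $\No$ in $S$.

Before round $T$, the two copies are separate components, so they run exactly as in $E_i(a,c)$ and $E_j(d,b)$. In round $T$ of $S$, the following therefore happens.
\begin{itemize}
\item By Observation~\ref{obs:view}, node $a$ starts with the same view as in $E_i(a,b)$. It also gains the same neighbor.
\item The nodes of $K^i$ see no change, so they send $a$ the messages recorded in $\tau_i(a,c)=\tau_i(a,b)$.
\item By Observation~\ref{obs:view}, node $b$ starts with the same view as in $E_j(a,b)$. It also gains the same neighbor, so it sends $a$ the same message as there. By the choice of $j$, this is its message in $E_i(a,b)$.
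\end{itemize}
Hence $a$ ends $S$ and $E_i(a,b)$ with the same view, and it outputs $\No$ in $E_i(a,b)$.

The argument for $b$ is symmetric. Choose $j'\neq i$ with the same message from $a$ to $b$, take $d'$ from the failure of (C2) for $i$ and $c'$ from the failure of (C1) for $j'$, and use $\create(d',K^i,b)$ and $\create(a,K^{j'},c')$.
\end{proof}

For each pair $a<b$, fix an index $i$ and a case given by Lemma~\ref{lem:key}. The \emph{color} of the pair is the triple $(\text{case},\,i,\,\tau_i(a,b))$. The number of possible colors is $q=3t\cdot2^{4kTB}$, so
\begin{equation}\label{eq:colors}
\log q=O(B2^B).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:edge}}\label{sec:edge}

\begin{proof}
In membership-detection, $a$ must output $\Yes$ at the end of $E_i(a,b)$, so (C3) never occurs. A pair $a<b$ of color $(\mathrm{C1},i,\tau)$ is determined by $a$, since $b$ is the largest node with $\tau_i(a,b)=\tau$. Likewise, a pair of color $(\mathrm{C2},i,\tau)$ is determined by $b$. Each color is thus used at most $m$ times, and
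\[\binom m2\leq qm.\]
By~\eqref{eq:colors}, $B2^B=\Omega(\log n)$, and the theorem follows from~\eqref{eq:solve}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mixed}}

\begin{proof}
We show that no triangle is monochromatic. Lemma~\ref{lem:schur} then gives $m\leq(q+1)!\leq 2^{q^2}$. By~\eqref{eq:colors}, $B2^B=\Omega(\log\log n)$, and the theorem follows from~\eqref{eq:solve}.

Suppose that the three pairs among $a<c<b$ have the same color, with index $i$ and transcript
\[\tau=\tau_i(a,b)=\tau_i(a,c)=\tau_i(c,b).\]
Then (C1) fails for the pair $(a,c)$ because $b>c$, and (C2) fails for the pair $(c,b)$ because $a<c$. So the common case is (C3), and $a$ and $b$ output $\No$ in $E_i(a,b)$.

Let $F$ be the execution that performs $\create(a,K^i,b)$ and, in round $T$, inserts the node $c$ with edges to $a$ and $b$. As $a$ and $b$ are not adjacent, the network is $K_s$-free. Its maximum degree is $s-1$, so all nodes output $\No$ in $F$.

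The executions $F$ and $E_i(a,b)$ agree before round $T$. By Observation~\ref{obs:view}, node $a$ starts round $T$ of $F$ with the same view as in $E_i(a,c)$. It also gains the same neighbor, so it sends $K^i$ the messages recorded in $\tau$. So does $b$, by comparison with $E_i(c,b)$. The other nodes of $E_i(a,b)$ see no change in round $T$ of either execution, so they send the same messages in both. These other nodes therefore end both executions with the same views, and they too output $\No$ in $E_i(a,b)$. No node reports the clique in $E_i(a,b)$, a contradiction.
\end{proof}

\section{An Upper Bound for Finding Triangles}\label{sec:upper}

The following algorithm specializes known ideas to degree two. Sending identifiers slowly and recognizing recent edges by their insertion times is due to Bonne and Censor-Hillel~\cite{BC19}. Writing those times in binary is due to Chang et al.~\cite{CCCMY25}.

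\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\beta=\lceil\frac12\log\log n\rceil$ and $D=\lceil\lceil\log n\rceil/\beta\rceil$. Triangles of $G^0$ are known, and triangles never disappear, so it suffices to recognize each new one.

\paragraph{Algorithm} Every message has two flags, which say whether the sender has just gained a neighbor and whether it has degree two. A node that reaches degree two in round $r\geq1$ sends each neighbor the identifier of the other in rounds $r+1,\ldots,r+D$, at $\beta$ bits per round.

Suppose $\{u,v\}$ is inserted in round $\rho$. Any third node joins a triangle exactly when two of its neighbors raise the first flag. Each endpoint has at most one older neighbor. Call $u$ \emph{waiting} if it has an older neighbor $w$ that reached degree two in a round $r\geq1$ with $\rho-r\in[D]$, and define the same for $v$.

An endpoint that is not waiting decides on its own. Either it has no older neighbor of degree two, or it knows that node's other neighbor from $G^0$ or from a finished transmission. A waiting endpoint knows $r$ from the flags. Over the new edge it sends $\rho-r$, together with a bit saying whether its own older edge was inserted in round $r$. It reports a triangle if and only if the other endpoint is also waiting, the two numbers agree, and at least one of the two bits is set.

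\paragraph{Correctness} Suppose $u$ is waiting. If its older neighbor $w$ is adjacent to $v$, then $v$ is waiting with the same $r$, and round $r$ inserted $\{u,w\}$ or $\{v,w\}$. So the test passes. Conversely, suppose it passes, and by symmetry let $\{u,w\}$ be the edge of round $r$. The older neighbor of $v$ gained an edge in that round, so it is $u$ or $w$. It is not $u$, so $\{u,v,w\}$ is a triangle.

\paragraph{Bandwidth} Apart from $O(1)$ bits, a message contains a number in $[D]$ if its edge is new, and at most $\beta$ bits otherwise. The bandwidth is $\max\{\beta,\log D\}+O(1)=\log\log n-\log\log\log n+O(1)$.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:conclusions}

Both clique lower bounds come from one coloring of the pairs of identifiers with $2^{O(B2^B)}$ colors. Membership-detection forces every color class to have linear size, and detection forces every color class to be triangle-free. This difference accounts for the extra logarithm in the second bound. Our proof makes no use of large degrees, and it leaves open the following question of~\cite{BC19,CCCMY25}.

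\begin{question}
With no degree bound, where between $\Omega(\log\log n)$ and $O(\log n)$ does the one-round bandwidth complexity of $\MemDetect(K_3)$ under edge insertions lie?
\end{question}

\begin{thebibliography}{CCCMY25}

\bibitem[ACKL20]{ACKL20}
Amir Abboud, Keren Censor-Hillel, Seri Khoury, and Christoph Lenzen.
Fooling views: A new lower bound technique for distributed computations under congestion.
\emph{Distributed Computing}, 33:545--559, 2020.

\bibitem[AS25]{AS25}
Sepehr Assadi and Janani Sundaresan.
Distributed triangle detection is hard in few rounds.
In \emph{FOCS}, 2025. arXiv:2504.01802.

\bibitem[BC19]{BC19}
Matthias Bonne and Keren Censor-Hillel.
Distributed detection of cliques in dynamic networks.
In \emph{ICALP}, 2019. arXiv:1904.11440.

\bibitem[CCCMY25]{CCCMY25}
Yi-Jun Chang, Lyuting Chen, Yanyu Chen, Gopinath Mishra, and Mingyang Yang.
The complexity landscape of dynamic distributed subgraph finding.
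In \emph{DISC}, LIPIcs 356, article 22, 2025. Section numbers refer to the full version, arXiv:2411.11544.

\bibitem[Cen22]{Cen22}
Keren Censor-Hillel.
Distributed subgraph finding: Progress and challenges.
arXiv:2203.06597, 2022.

\bibitem[DW26]{DW26}
Yoav Danieli and Tomer Waizer.
A nearly logarithmic lower bound for triangle detection in CONGEST.
arXiv:2612.20743, 2026.

\bibitem[FGKO18]{FGKO18}
Orr Fischer, Tzlil Gonen, Fabian Kuhn, and Rotem Oshman.
Possibilities and impossibilities for distributed subgraph detection.
In \emph{SPAA}, 2018.

\bibitem[FH92]{FH92}
Zolt\'an F\"uredi and P\'eter Hajnal.
Davenport--Schinzel theory of matrices.
\emph{Discrete Mathematics}, 103:233--251, 1992.

\bibitem[Liu22]{Liu22}
Quanquan C. Liu.
A note on improved results for one round distributed clique listing.
arXiv:2212.12843, 2022.

\bibitem[Sch16]{Sch16}
Issai Schur.
\"Uber die Kongruenz $x^m+y^m\equiv z^m \pmod p$.
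\emph{Jahresbericht der Deutschen Mathematiker-Vereinigung}, 25:114--117, 1916.

\end{thebibliography}

\end{document}
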